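# The Hamilton-Jacobi analysis and the conserved charges of Yang-Mills-Chern-Simons theories of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamilton-Jacobi [HJ] analysis of higher-order Maxwell-Chern-Simons theory is extended to every derivative order $n\ge3$, every compact gauge group $G$ and an infinite family of self-interactions. All Hamiltonians and generalized brackets are found in closed form, and there are $(n-1)\dim G$ degrees of freedom. The Gitman-Lyakhovich-Tyutin [GLT] formulation and the Coulomb gauge brackets are also given. For simple $G$ and generic kinetic coefficients, we prove that energy and momentum are the only local, gauge-invariant and translation-invariant conserved charges. In particular, no choice of Lagrangian vertices preserves the positive Hamiltonians of the Abelian theory.

## I. Introduction

Lagrangians with higher derivatives have had a canonical description since Ostrogradski [1]. They improve the ultraviolet behavior of a field theory, usually at the price of an indefinite energy. In a gauge theory, the constraints must be found before either the degrees of freedom or the energy can be discussed.

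Two methods are convenient for this task. In the HJ approach [2, 3], the constraints are treated as Hamiltonians. The non-involutive ones are absorbed in a generalized bracket, and the involutive ones enter a fundamental differential. In the GLT approach [4], time derivatives become independent fields whose definitions are enforced by the momenta.

A standard testing ground is the higher-derivative Chern-Simons model of Deser and Jackiw [5]. Its constraints were studied in [6, 7], and Escalante and Zavala-Pérez [8] carried out its HJ and GLT analyses. These works concern the Abelian theory of third order. The free Abelian theory of order $n$ has $n-1$ conserved tensors [9]. Abakumova, Kaparulin and Lyakhovich [10] constructed the corresponding Hamiltonian formulations, some of which have a positive Hamiltonian when the masses are real and distinct.

The non-Abelian theory has been treated at third order [11, 12]. Kaparulin, Lyakhovich and Nosyrev [12] gave its Hamiltonian form and found stable non-Lagrangian couplings. They also observed that, among the covariantized free tensors, the minimal Lagrangian coupling conserves only the indefinite canonical one. This leaves open whether a positive charge can be recovered by correcting it with nonlinear terms, by adding vertices to the action, or by looking outside that series.

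In this paper we perform the HJ analysis for arbitrary order and gauge group, with non-minimal vertices allowed. We then classify the conserved charges, which settles that question in the negative for generic kinetic coefficients. Such classifications are known for the second-order Yang-Mills equations in four dimensions [13]. Our proof uses the idea of Coleman and Mandula [14], and of Zakharov and Schulman [15], that scattering obstructs additional charges. The argument is algebraic, and the required amplitude is shown to be nonzero for every choice of vertices.

Section II contains the HJ analysis and Section III the GLT formulation. The charges are classified in Section IV. The gauge transformations are derived in the Appendix.

## II. The Hamilton-Jacobi analysis

Let $A_\mu$ take values in the Lie algebra $\mathfrak g$ of a compact connected group $G$. A dot denotes a positive invariant product on $\mathfrak g$, together with the contraction of any suppressed spacetime index. We use $\eta=\mathrm{diag}(-1,1,1)$, $\epsilon^{012}=1$, $\epsilon^{ij}=\epsilon_{ij}=\epsilon^{0ij}$ and $D_\mu=\partial_\mu+[A_\mu,\ ]$, and we discard surface terms. Define

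$$(WX)^\mu=\epsilon^{\mu\nu\rho}D_\nu X_\rho,\qquad F^{(1)\mu}=\tfrac12\epsilon^{\mu\nu\rho}F_{\nu\rho},\qquad F^{(r+1)}=WF^{(r)}.\tag{1}$$

The Lagrangian is

$$\mathcal L=a_1\mathcal L_{CS}+\frac12\sum_{k=2}^n a_k\,F^{(1)}\cdot F^{(k-1)}+V,\tag{2}$$

where $\mathcal L_{CS}=\frac12\epsilon^{\mu\nu\rho}A_\mu\cdot(\partial_\nu A_\rho+\frac13[A_\nu,A_\rho])$, $n\geq3$ and $a_n\neq0$. We set $a_k=0$ for $k>n$, and

$$M(z)=a_1+a_2z+\dots+a_nz^{n-1},\qquad \ell=\lfloor (n-1)/2\rfloor .$$

The interaction $V$ is any invariant polynomial, at least cubic, in $F_{\mu\nu}$ and its covariant derivatives of order at most $\ell-1$. The model of [8] is the case $G=U(1)$, $V=0$, $M=\theta+z+z^2/m$.

Write $B=F_{12}$. The definitions and the Bianchi identity give

$$\begin{gathered}F_{0i}=\epsilon_{ij}F^{(1)}_j,\qquad D_0B=-D_iF^{(1)}_i,\qquad D_0F^{(r)}_i=\epsilon_{ij}F^{(r+1)}_j+D_iF_0^{(r)},\\ F^{(1)}_0=-B,\qquad F_0^{(r+1)}=-\epsilon^{ij}D_iF_j^{(r)}.\end{gathered}\tag{3}$$

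Together with $[D_0,D_i]=[F_{0i},\ ]$, these identities remove every $D_0$ from $V$, and each removal raises the largest $r$ by at most one. Thus $V$ is a polynomial in $B,F_i^{(1)},\dots,F_i^{(\ell)}$ and their spatial covariant derivatives.

We lower the order with covariant auxiliary fields $f^1_\mu,\dots,f_\mu^{n-1}$, as is done in Lee-Wick models [16], and put $f^0_\mu=A_\mu$. Let $\hat V$ be the polynomial just obtained, with $F_i^{(r)}$ replaced by $f^r_i$, and consider

$$\mathcal L'=a_1\mathcal L_{CS}+\sum_{r\ge1}a_{r+1}f^r\cdot F^{(1)}+\frac12\sum_{r,s\ge1}\left(a_{r+s+1}f^r\cdot Wf^s-a_{r+s}f^r\cdot f^s\right)+\hat V.\tag{4}$$

With $u^1=f^1-F^{(1)}$ and $u^s=f^s-Wf^{s-1}$ for $s\geq2$, the equation of $f^r$ is

$$\sum_{s=1}^{n-r}a_{r+s}\,u^s=\frac{\delta\hat V}{\delta f^r}.\tag{5}$$

This system is triangular, with $a_n$ on the diagonal. Its right side vanishes for $r>\ell$, so $f^s=F^{(s)}$ for $s\le n-1-\ell$. This range includes every auxiliary field in $\hat V$. The remaining equations then determine the other $f^s$ as covariant polynomials in the curvature.

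To substitute this solution, put $g^r=f^r-F^{(r)}$. Up to a divergence, $\mathcal L'-\hat V$ equals $\mathcal L-V$ plus the double sum of (4) evaluated on $g$. That sum vanishes, because $g^r\ne0$ requires $r\ge n-\ell>n/2$. Hence (4) is equivalent to (2).

For the $2+1$ decomposition, let $b^0=B$ and $b^r=\epsilon^{ij}D_if^r_j$ for $r\ge1$. Then

$$\begin{aligned}\mathcal L'&=-\frac12\sum_{r,s\ge0}a_{r+s+1}\epsilon^{ij}f^r_i\cdot\dot f^s_j-\mathcal H,\\ \mathcal H&=\sum_{r,s\ge1}a_{r+s}\left(\tfrac12f_i^r\cdot f_i^s-\tfrac12f_0^r\cdot f^s_0-f_0^r\cdot b^{s-1}\right)-\hat V-A_0\cdot\Gamma_2,\end{aligned}\tag{6}$$

where

$$\Gamma_2=\sum_{r\ge0}a_{r+1}b^r+\frac12\sum_{r,s\ge1}a_{r+s+1}\epsilon^{ij}[f^r_i,f^s_j].\tag{7}$$

The momenta $\pi_r^\mu$ conjugate to $f^r_\mu$, $0\le r\le n-1$, give the Hamiltonians

$$\pi^0_r=0,\qquad \Omega^i_r=\pi^i_r-\frac12\sum_sa_{r+s+1}\epsilon^{ij}f^s_j=0.\tag{8}$$

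Suppressing the unit matrix on $\mathfrak g$, we have $\{\Omega^i_r,\Omega^j_s\}=-a_{r+s+1}\epsilon^{ij}\delta^2(x-y)$. This is the same Hankel matrix as in the free Abelian theory [10]. To invert it, expand at large $z$:

$$\frac1{zM(z)}=\sum_{k\ge0}h_kz^{-k-1}.\tag{9}$$

Then $h_k=0$ for $k<n-1$, $h_{n-1}=1/a_n$, and $\sum_{k=1}^na_kh_{k+j}=0$ for $j\ge0$. It follows that $\sum_sa_{r+s+1}h_{s+t}=\delta_{rt}$. For $t\le r$ this uses only the initial values. For $t>r$ it is the recursion with $j=t-r-1$, whose terms with $k\le r$ vanish.

All the $\Omega^i_r$ are therefore non-involutive, and their elimination yields the generalized brackets

$$\{f^r_i(x),f^s_j(y)\}^*=h_{r+s}\,\epsilon_{ij}\,\delta^2(x-y).\tag{10}$$

Next we impose integrability. The condition $d\pi_0^0=0$ gives $\Gamma_2=0$. The conditions $d\pi^0_r=0$, $r\ge1$, form a triangular system equivalent to

$$\Lambda^r=f_0^r+b^{r-1}=0.$$

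The bracket matrix of $(\pi^0_r,\Lambda^s)$, $r,s\geq1$, and its inverse are

$$\begin{pmatrix}0&-1\\1&Z\end{pmatrix},\qquad\begin{pmatrix}Z&1\\-1&0\end{pmatrix},\qquad Z=\{\Lambda,\Lambda\}^*.$$

These Hamiltonians are thus non-involutive at every field configuration. Their removal leaves (10) unchanged, since the $f^r_i$ commute with the $\pi^0_s$ and the lower right block of the inverse vanishes. We obtain $\mathcal H=\mathcal H_0-A_0\cdot\Gamma_2$, with

$$\mathcal H_0=\frac12\sum_{r,s\ge1}a_{r+s}\left(f_i^r\cdot f^s_i+b^{r-1}\cdot b^{s-1}\right)-\hat V.\tag{11}$$

There remain $\Gamma_1=\pi^0_0$ and $\Gamma_2$. Write $\Gamma[\lambda]=\int\lambda\cdot\Gamma\,d^2x$ and $H_0=\int\mathcal H_0\,d^2x$. Define $R^0_i\lambda=D_i\lambda$ and $R_i^r\lambda=[f_i^r,\lambda]$ for $r\ge1$. Varying (7) and using (10), we find

$$\frac{\delta\Gamma_2[\lambda]}{\delta f^r_i}=\sum_sa_{r+s+1}\epsilon^{ij}R^s_j\lambda,\qquad\{f^r_i,\Gamma_2[\lambda]\}^*=-R^r_i\lambda.\tag{12}$$

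So $-\Gamma_2$ generates spatial gauge transformations. Under them $\Gamma_2$ is covariant and $H_0$ is invariant, which means

$$\{\Gamma_2[\lambda],\Gamma_2[\lambda']\}^*=\Gamma_2\big[[\lambda,\lambda']\big],\qquad\{H_0,\Gamma_2[\lambda]\}^*=0.\tag{13}$$

Moreover, $\Gamma_1$ commutes with itself, with $\Gamma_2$ and with $H_0$. Integrability produces nothing further, and $\Gamma_1,\Gamma_2$ are the complete set of involutive Hamiltonians. The fundamental differential is

$$dX=\{X,H_0-\Gamma_2[A_0]\}^*dt+\{X,\Gamma_1[d\sigma^1]\}^*+\{X,\Gamma_2[d\sigma^2]\}^*.\tag{14}$$

The involutive Hamiltonians are independent everywhere. Indeed, by (12) a dependence requires $D_i\lambda=0$. Then $\lambda\cdot\lambda$ is constant, and a parameter that vanishes at infinity is zero. Per generator of $\mathfrak g$ we have $2n+2$ variables $(f^r_i,A_0,\pi_0^0)$ and two involutive Hamiltonians. The theory therefore has **$(n-1)\dim G$ degrees of freedom**. Neither the brackets (10) nor the involutive Hamiltonians depend on $V$.

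For the model of [8], $(h_2,h_3,h_4)=(m,-m^2,m^3-\theta m^2)$. In the variables of that paper, where $v_\mu=\dot A_\mu$,

$$\begin{aligned}f^1_i&=-\epsilon_{ij}(v_j-\partial_jA_0),\\ f^2_i&=\tfrac12\nabla^2A_i-\partial_i\partial_jA_j+\tfrac12\partial_iv_0-\tfrac{\theta m}2A_i-mf^1_i-m\epsilon_{ij}\pi^j.\end{aligned}\tag{15}$$

These combinations commute with the first two involutive Hamiltonians of [8], and (7) becomes the third. We need one Hamiltonian fewer because $\dot A_0$ is never introduced as a variable.

## III. The Gitman-Lyakhovich-Tyutin framework

We now keep $f^0_i,\dots,f^\ell_i$ as coordinates and introduce

$$P^i_r=\epsilon^{ij}\Big(\frac12\sum_{s\le\ell}a_{r+s+1}f_j^s+\sum_{s>\ell}a_{r+s+1}f^s_j\Big),\qquad0\le r\le\ell.\tag{16}$$

The fields $f_i^s$ with $s>\ell$ are recovered from (16) by a triangular inversion. Since $a_{r+s+1}=0$ when both indices exceed $\ell$, eliminating the $f_0^r$ with $r\geq1$ turns (6) into

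$$\begin{aligned}\tilde{\mathcal L}&=\sum_{r\le\ell}P^i_r\cdot\dot f^r_i-\mathcal H_0+A_0\cdot\gamma_2,\\ \gamma_2&=\partial_iP_0^i+\sum_{r\le\ell}\Big([f^r_i,P^i_r]+\tfrac12a_{r+1}\epsilon^{ij}\partial_if^r_j\Big).\end{aligned}\tag{17}$$

Substitution of (16) shows that $\gamma_2=\Gamma_2$. The momenta $P_0,\dots,P_{\ell-1}$ enter linearly and enforce $f^r_i=F^{(r)}_i$ for $1\le r\le\ell$. Thus (17) is a GLT Lagrangian with covariant velocities.

For even $n$, all the variables in (16) are independent of the coordinates. For odd $n$, the last of these relations is a constraint,

$$\Phi^i=P^i_\ell-\frac12\epsilon^{ij}\sum_{s\le\ell}a_{\ell+s+1}f^s_j\approx0,\qquad\{\Phi^i,\Phi^j\}=-a_n\epsilon^{ij}\delta^2(x-y).\tag{18}$$

The second-class pair found in [8] is therefore present exactly at odd orders. In both cases the Dirac brackets coincide with (10), because they invert the same kinetic two-form. The first-class constraints are $\gamma_1=\pi_0^0$ and $\gamma_2$, so the two formalisms agree.

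We finally impose the Coulomb gauge $\partial_iA_i=0$, in the region where $\Delta=\partial_iD_i$ is invertible. Its preservation fixes $A_0$. The gauge-fixed bracket is the bracket of the gauge-invariant extensions of the fields [17], whose differentials on the gauge slice are

$$\delta f^r_i-R_i^r\Delta^{-1}\partial_k\delta A_k.$$

On this slice $\Delta$ is symmetric and the $R^r_i$ are antisymmetric. Using (10) and $h_0=0$, we get

$$\{f^r_i(x),f^s_j(y)\}_D=\left(h_{r+s}\epsilon_{ij}+h_sR^r_i\Delta^{-1}\epsilon_{jk}\partial_k-h_r\epsilon_{ik}\partial_k\Delta^{-1}R^s_j\right)\delta^2(x-y),\tag{19}$$

with all operators acting on $x$. Only brackets involving $f^{n-1}$ are changed by the gauge fixing.

## IV. The conserved charges

In this section $\mathfrak g$ is simple, and the real or complex roots $m_1,\dots,m_{n-1}$ of $M$ satisfy

$$m_\alpha^2\ne0,\qquad m_\alpha^2\ne m_\beta^2\quad(\alpha\neq\beta).\tag{20}$$

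This excludes only an algebraic hypersurface of coefficients $a_k$. For the polynomial of [8], it excludes $\theta=0$ and $\theta=m/4$.

Let $\mathcal E^\mu=0$ be the field equations of (2). By a conserved current we mean a gauge-invariant polynomial $J^\mu$ in the curvature and its covariant derivatives, of any order, whose divergence is a covariant polynomial combination of $\mathcal E$ and its derivatives. The coefficients are constants, Lorentz covariance is not required, and constant terms are dropped. After an integration by parts, which does not change $J$ on shell,

$$\partial_\mu J^\mu=\chi_\mu\cdot\mathcal E^\mu\tag{21}$$

for a covariant polynomial $\chi$.

The translations $\chi_\mu=\xi^\nu F_{\nu\mu}$ give Noether currents $J_\xi$, whose charges are the energy and the two momenta. These currents are gauge invariant, since the Chern-Simons term contributes $\xi^\nu F_{\nu\mu}\cdot F^{(1)\mu}=0$ to (21). We shall prove that there are no other charges: **for every conserved current there are a constant vector $\xi$ and gauge-invariant polynomials $U^i$ such that, on shell,**

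$$J^0=J^0_\xi+\partial_iU^i.\tag{22}$$

We work with complex coefficients. For real $J$, one takes the real part of (22) at the end.

### A. Plane waves

The linear part of $\mathcal E$ acts on a wave $e^{\mathrm ip\cdot x}$ by the matrix

$$\mathcal K(p)=W(p)M(W(p)),\qquad W(p)^{\mu\rho}=\mathrm i\epsilon^{\mu\nu\rho}p_\nu .$$

We have $W(p)p=0$, $W(-p)=W(p)^T$, and $W(p)^2=-p^2$ on $p^\perp$. Call $p\in\mathbb C^3$ *non-resonant* if $p^2\notin\{0,-m_1^2,\dots,-m_{n-1}^2\}$. In that case $\mathcal K(p)$ is invertible on $p^\perp$.

Let $\Sigma_\alpha$ be the connected complex quadric $p^2=-m_\alpha^2$. On it, $W(p)$ has the simple eigenvalues $0,\pm m_\alpha$. By (20), the kernel of $\mathcal K(p)$ is spanned by $p$ and the eigenvector $e_\alpha(p)$ of eigenvalue $m_\alpha$. The corresponding left eigenvector is $e_\alpha(-p)$, and we normalize $e_\alpha(-p)\cdot e_\alpha(p)=1$. Differentiating the eigenvalue $zM(z)$, where $z^2=-p^2$, gives

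$$e_\alpha(-p)\cdot\frac{\partial\mathcal K}{\partial p_\mu}e_\alpha(p)=-M'(m_\alpha)\,p^\mu.\tag{23}$$

A *free wave* is a field $e_\alpha(p)\,T\,e^{\mathrm ip\cdot x}$ with $p\in\Sigma_\alpha$ and $T\in\mathfrak g$.

Since $\mathfrak g$ is simple, $\chi$ has no constant term, and by Schur's lemma its linear part $\mathcal X$ acts trivially on the Lie algebra index. For any two plane waves $A_1,A_2$, the bilinear part of (21) reads

$$\mathrm i(p_1+p_2)_\mu J^\mu_{12}=\mathcal XA_1\cdot\mathcal KA_2+\mathcal XA_2\cdot\mathcal KA_1.\tag{24}$$

Taking $A_1$ free and $A_2$ arbitrary with $p_2=-p_1$, we find $\mathcal K\mathcal XA_1=0$. Hence

$$\mathcal X(p)e_\alpha(p)=\mathrm i\phi_\alpha(p)\,e_\alpha(p)+(\text{a multiple of }p).\tag{25}$$

The function $\phi_\alpha$ is a polynomial, because $\mathrm i\phi_\alpha=\mathrm{tr}[\mathcal XW(W+m_\alpha)]/(2m_\alpha^2)$.

Now take free waves with momenta $p,-p$ and Lie algebra factors $T,T'$, and differentiate (24) with respect to $p_1$ at fixed polarizations. The last term of (25) drops out, as one sees by differentiating the identity $p\cdot\mathcal K(p)=0$. By (23),

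$$J^\mu_{12}=-\phi_\alpha(-p)\,M'(m_\alpha)\,p^\mu\;T\cdot T'.\tag{26}$$

To include interactions we use nilpotent parameters, as in [18]. Given free waves $A_1,\dots,A_d$, introduce commuting symbols $\tau_c$ with $\tau_c^2=0$. Put $A=\sum_I\tau_IA_I$, where $I$ runs over the nonempty subsets of $\{1,\dots,d\}$, $\tau_I=\prod_{c\in I}\tau_c$, and $A_I$ has momentum $p_I=\sum_{c\in I}p_c$. The coefficient of $\tau_I$ in $\mathcal E$ is

$$\mathcal E_I=\mathcal K(p_I)A_I+N_I,\tag{27}$$

where $N_I$ involves only proper subsets of $I$. If the equations hold for those subsets, the identity $D_\mu\mathcal E^\mu=0$ gives $p_I\cdot N_I=0$. For non-resonant $p_I$, we can then solve $\mathcal E_I=0$ by $A_I=-\mathcal K(p_I)^{-1}N_I$. All the sums are finite.

### B. The four-wave identity

Take four free waves with zero total momentum and non-resonant pair sums. Solve (27) for $|I|\le2$ and set the other $A_I$ to zero. Let $\mathcal A$ be the coefficient of $\tau_1\tau_2\tau_3\tau_4$ in $\mathcal L(A)$. Total derivatives do not contribute to this coefficient.

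Applying the derivation $\tau_c\,\partial/\partial\tau_c$ to $\mathcal L(A)$ gives $\mathcal A=A_c\cdot\mathcal E_{\hat c}$ for each $c$, where the hat denotes the complementary subset. The same coefficient of (21) gives $\sum_c\mathcal XA_c\cdot\mathcal E_{\hat c}=0$. Since $p_c\cdot\mathcal E_{\hat c}=0$, equation (25) implies

$$\Big(\sum_{c=1}^4\phi_{\alpha_c}(p_c)\Big)\mathcal A=0.\tag{28}$$

On the other hand, expanding the Lagrangian gives

$$\mathcal A=\mathcal A_0-\sum_{I=12,\,13,\,14}N_{\hat I}\cdot\mathcal K(p_I)^{-1}N_I,\tag{29}$$

where $\mathcal A_0$ and the $N_I$ are polynomial in momenta and polarizations.

We show that $\mathcal A\ne0$ near the forward direction. Choose $p\in\Sigma_\alpha$ and $k\in\Sigma_\beta$, and let $w^\mu=(p\times k)^\mu=\epsilon^{\mu\nu\rho}p_\nu k_\rho$. Require that $p\pm k$ be non-resonant and that $w^2=(p\cdot k)^2-p^2k^2$ be nonzero. This excludes finitely many values of $p\cdot k$.

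Exponentiating $X\mapsto\vartheta\,(p+k)\times X$ gives a complex Lorentz transformation that fixes $p+k$ and sends $p,k$ to

$$p'=p-\vartheta w+O(\vartheta^2),\qquad k'=k+\vartheta w+O(\vartheta^2).$$

We assign to the four waves the momenta $(p,k,-p',-k')$ and the factors $(T,T,T',T')$, with $[T,T']\ne0$. The polarizations of waves 3 and 4 are the transforms of $e_\alpha(-p)$ and $e_\beta(-k)$.

At $\vartheta=0$, gauge invariance determines $N_{13}$ independently of $V$. Let $N(\ ,\ )$ be the bilinear part of $\mathcal E$, and let $C_\mu\in\mathfrak g$ be constant. Covariance of $\mathcal E$ under the parameter $\lambda=C_\mu x^\mu$, to first order in $A_1$, gives

$$N(C,A_1)=-\mathcal K[A_1,C_\mu x^\mu]=\mathrm i\frac{\partial\mathcal K}{\partial p_\mu}e_\alpha(p)\,[T,C_\mu]\,e^{\mathrm ip\cdot x}.$$

The cubic vertex is symmetric, so $C\cdot N_{13}=A_3\cdot N(C,A_1)$. With (23), and the same argument for waves 2 and 4,

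$$N_{13}=\mathrm iM'(m_\alpha)\,p\,[T,T']+O(\vartheta),\qquad N_{24}=\mathrm iM'(m_\beta)\,k\,[T,T']+O(\vartheta).\tag{30}$$

The exchanged momentum is $q=p-p'=\vartheta w+O(\vartheta^2)$. On $q^\perp$ we have $\mathcal K(q)^{-1}=-W(q)/(a_1q^2)+O(1)$, where $a_1\neq0$ by (20). The other terms of (29) stay bounded as $\vartheta\to0$. Therefore

$$\mathcal A=-\frac{\mathrm i\,M'(m_\alpha)M'(m_\beta)}{a_1\,\vartheta}\,[T,T']\cdot[T,T']+O(1).\tag{31}$$

This is the familiar Aharonov-Bohm pole. Its residue is nonzero because the roots are simple, and no choice of $V$ can cancel it.

### C. The quadratic part of a charge

By (28) and (31), for small $\vartheta$,

$$\phi_\alpha(p)+\phi_\beta(k)+\phi_\alpha(-p')+\phi_\beta(-k')=0.$$

Each Taylor coefficient of this relation extends by continuity to all of $\Sigma_\alpha\times\Sigma_\beta$. The zeroth, with $\beta=\alpha$ and $k=p$, shows that $\phi_\alpha$ is odd on $\Sigma_\alpha$. The first then gives $w\cdot(\nabla\phi_\alpha(p)-\nabla\phi_\beta(k))=0$, that is,

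$$k\cdot y_\alpha(p)+p\cdot y_\beta(k)=0,\qquad y_\alpha(p)=\nabla\phi_\alpha(p)\times p.$$

Choosing three independent vectors $k\in\Sigma_\beta$ shows that $y_\alpha(p)=Y_\alpha p$ for a constant matrix $Y_\alpha$. Then $Y_\alpha=-Y_\beta^T$ for all $\alpha,\beta$. All these matrices are thus equal and antisymmetric, so $y_\alpha(p)=\xi\times p$ with a single vector $\xi$.

It follows that $\nabla\phi_\alpha-\xi$ is parallel to $p$, so $\phi_\alpha-\xi\cdot p$ is constant on $\Sigma_\alpha$. Being odd, it vanishes:

$$\phi_\alpha(p)=\xi\cdot p\quad\text{for every }\alpha.\tag{32}$$

Suppose now that the roots and $J$ are real. By (26), the quadratic part of the charge weights a real wave of mode $\alpha$ by

$$(\xi\cdot p)\,p^0M'(m_\alpha).$$

The sign of $M'$ alternates between consecutive roots, and there are at least two roots. Two such modes with the same velocity therefore contribute with opposite signs. We conclude that **the quadratic part of every conserved charge is either indefinite or zero on the free waves.**

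The bound on the derivatives in $V$ has not been used in this section. The conclusion thus holds for every invariant polynomial $V$ that is at least cubic in the curvature, with any number of derivatives. In the free Abelian theory, by contrast, one may take $\phi_\alpha=M'(m_\alpha)p^0$, which gives one of the positive charges of [9, 10].

### D. The terms of higher degree

We return to the class of $V$ in Section II and complete the proof of (22). The current $J_\xi$ has $\phi_\alpha=\xi\cdot p$, so after subtracting it we may assume $\phi_\alpha=0$.

The characteristic equations (33) of the Appendix express $J^0$, on shell, through $B$, the $f_i^r$ with $r\ge1$, and their spatial covariant derivatives. Assign the weights $1,2,\frac12$ to $D_i,B,f^r_i$, respectively, and apply two operations:

- Order the derivatives using $[D_1,D_2]=[B,\ ]$. The correction terms have the same weight and fewer derivatives.
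- Eliminate $B$ using $\Gamma_2=0$ and $a_1\ne0$. By (7), this lowers the weight.

The process terminates. It gives $J^0=Q$ on shell, where $Q$ is an invariant polynomial in the ordered derivatives of the $f^r_i$, $r\ge1$. Let $\omega$ be its largest weight. Let $Q_d$ be its part of lowest degree $d$ in these fields, with $D_i$ replaced by $\partial_i$. Simplicity of $\mathfrak g$ implies $d\ge2$.

We claim that the multilinear form of $Q_d$ vanishes on free waves with generic real spatial momenta whose sum is zero.

For $d=2$ this form is $J^0_{12}$, since the coefficients of $\mathcal E$ in $J^0-Q$ have no constant term. If the total frequency is nonzero, it vanishes by (24). Otherwise the two momenta are opposite and, by (20), belong to the same mode, so it vanishes by (26).

For $d\ge3$, every $p_I$ with $|I|\ge2$ is generically non-resonant, because $p_I^2$ is a locally analytic, nonconstant function of the spatial momenta. For a proper subset $I$, nonconstancy holds because its momenta vary independently and no open piece of a mass shell lies in a plane. For the full set, $p_I^2=-(\sum_cp_c^0)^2$. Transferring momentum from wave 2 to wave 1 changes $\sum_cp_c^0$ at a rate equal to the difference of their velocities, and these vary independently when $d\ge3$.

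We can therefore solve (27) for all $I$. The coefficient of $\tau_1\cdots\tau_d$ in $\partial_\mu J^\mu=0$ is proportional to the total frequency times the multilinear form of $Q_d$. The total frequency is nonzero, and the claim follows.

At a generic spatial momentum, the $2(n-1)$ free waves have distinct frequencies and nonzero data $f^r_i=m_\alpha^r(e_\alpha)_i$. They are eigenvectors of the linearized evolution, which closes on these data once $B$ is eliminated. Hence they span the data space $\mathbb C^{2(n-1)}$ for each generator of $\mathfrak g$.

By the claim and Fourier transformation, $\int Q_d\,d^2x=0$ for all compactly supported $f^r_i$. The variational derivatives of $Q_d$ thus vanish. A differential polynomial with this property and no constant term is the divergence of differential polynomials [19], so $Q_d=\partial_iU^i$. We may take $U^i$ of degree $d$ and weight at most $\omega-1$. Averaging over $G$ makes it invariant.

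Replace $\partial_i$ by $D_i$ inside $U^i$, and change the current to

$$(J^0-\partial_iU^i,\;J^i+\partial_0U^i).$$

Equation (21) is unaffected. After the two operations above, the new density has weight at most $\omega$ and lowest degree greater than $d$, because each commutator supplies at least one more field. A polynomial of weight at most $\omega$ has degree at most $2\omega$. Finitely many repetitions therefore reduce the density to zero, which proves (22).

## V. Conclusions

For the theories (2), at every order and for every compact gauge group, we have obtained the Hamiltonians, the generalized brackets (10) and the fundamental differential (14). The GLT formulation gives the same structure and leads to the gauge-fixed brackets (19). These results contain the model of [8] and the canonical cases of [10, 12].

For a simple group and under (20), the only conserved charges are energy and momentum. A gauge-invariant polynomial Hamiltonian must be one of these charges, whichever bracket accompanies it. The positive Hamiltonians of the free theory are consequently lost under every polynomial Lagrangian coupling of Yang-Mills type. This agrees with the non-Lagrangian character of the stable couplings found in [12].

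The classification does not cover vanishing or coincident squared masses, nonlocal charges, or currents with explicit coordinate dependence. It rules out stabilization by a local charge with positive quadratic part, but it does not assert that particular solutions are unstable.

## Appendix: Gauge transformations

### A. HJ formalism

From (12) and (14), the characteristic equations are

$$dA_0=d\sigma^1,\qquad df^r_i=\sum_sh_{r+s}\epsilon_{ij}\frac{\delta H_0}{\delta f^s_j}\,dt+R^r_i\left(A_0\,dt-d\sigma^2\right).\tag{33}$$

With $d\sigma^2=0$, they give $F_{0i}=\epsilon_{ij}f^1_j$ and express each $D_0f_i^r$, $r\ge1$, as a covariant polynomial without time derivatives.

With $dt=0$ and $\lambda=-\delta\sigma^2$, they give $\delta A_0=\delta\sigma^1$ and $\delta f^r_i=R^r_i\lambda$. By (12), the kinetic term of (6) changes by $-\dot\lambda\cdot\Gamma_2$, up to a divergence. Since $H_0$ is invariant and $\Gamma_2$ is covariant, the action changes by

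$$\int(\delta\sigma^1-D_0\lambda)\cdot\Gamma_2\,d^3x.$$

It is invariant when $\delta\sigma^1=D_0\lambda$, which leaves

$$\delta A_\mu=D_\mu\lambda,\qquad\delta f^r_\mu=[f^r_\mu,\lambda]\quad(r\ge1).\tag{34}$$

### B. GLT formalism

The corresponding generator is $\gamma_1[D_0\lambda]-\gamma_2[\lambda]$. By (17), it reproduces (34) on the coordinates and gives

$$\delta P^i_r=[P^i_r,\lambda]+\tfrac12a_{r+1}\epsilon^{ij}\partial_j\lambda.\tag{35}$$

This is the variation of (16) under (34), so both formalisms yield the same gauge symmetry.
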